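\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{definition-and-remark}[theorem]{Definition and Remark}
\newtheorem{ad-hoc-item}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
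\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ans}{(a_n)_{n=1}^{\infty}}
\newcommand{\ee}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rep}{\mathrm{Rep}}

\title[Exchangeable sequences of moderate growth]
{A de Finetti theorem for exchangeable sequences of moderate growth,
which identifies their central limits as Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In non-commutative probability, exchangeability is enough for a Central
Limit Theorem (CLT), but it gives no concrete description of either the
sequence or its limit. In the examples built from star-generators of
$S_\infty$ by K\"ostler and Nica, and by Campbell, K\"ostler and Nica, the
limit is a traceless GUE matrix or a CCR analogue of one.

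In this paper we determine the exact extent of this phenomenon, for bounded
sequences in a tracial probability space. We prove that the words of length
at most $n$ in the first $n$ variables span a space of at most exponential
dimension if and only if the sequence is a mixture of sequences
$\sum_{\alpha=1}^r x_\alpha^{(n)}\otimes b_\alpha$. Here $r$ is fixed, the
$b_\alpha$ do not depend on $n$, and the tuples $x^{(n)}$ are independent
copies of each other, with Bose or Fermi statistics. No commutation relations
are assumed. For centered sequences, the same condition is necessary and
sufficient for the multi-variate central limit to be a mixture of Gaussian
matrices built from a bounded number of CCR and CAR variables. In particular,
we find all the sequences whose multi-variate limit is the GUE or the
traceless GUE.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A de Finetti theorem for sequences of moderate growth.}
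$\ $

\noindent
The CLT of Bo\.zejko and Speicher \cite[Theorem 0]{BoSp1996} applies to every
suitably centered exchangeable sequence of non-commutative random variables.
Its limit may be normal, semicircular, $q$-Gaussian, and much else, and has so
far been identified one family of examples at a time. K\"ostler and Nica
\cite{KoNi2021} did this for the star-generators $\gamma_n=(1,n+1)$ of the
infinite symmetric group $S_\infty$, under the character $\varphi_d$ with
Thoma weights $(1/d,\ldots,1/d)$, and were led to a $d\times d$ GUE matrix.
For unequal weights, Campbell, K\"ostler and Nica \cite{CaKoNi2022} found a
Gaussian matrix whose entries obey canonical commutation relations (CCR).
This raises a general question: \emph{which exchangeable sequences have a
Gaussian matrix as their central limit?} We answer it by proving a
representation theorem for the sequences themselves.

Throughout the paper, $N$ is a von Neumann algebra with a faithful normal
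tracial state $\varphi$, generated by a sequence $\ans$ of selfadjoint
elements. The sequence is \emph{exchangeable}: its joint moments
$\varphi(a_{i(1)}\cdots a_{i(k)})$ do not change when the indices are
relabelled by a permutation. We call the indices \emph{letters}, and we call
the family of all joint moments the \emph{distribution} of the sequence. The
sequence is \emph{extremal} if its distribution is an extreme point among the
distributions of all such sequences. A \emph{mixture} of distributions is
their integral, moment by moment, against a probability measure. The symbols
$p,q$ denote non-negative integers with $p+q\geq1$.

\begin{definition}\label{def:growth}
(1) Let $\cW_n\subseteq N$ be the span of all words of length at most $n$ in
$a_1,\ldots,a_n$. The sequence has \emph{moderate growth} if there is a
constant $C$ such that
\begin{equation}\label{eqn:growth}
\dim\cW_n\leq C^n\quad\text{for all large }n.
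\end{equation}

(2) Let $\cL_n$ be the span of the words $a_{\sigma(1)}\cdots a_{\sigma(n)}$,
$\sigma\in S_n$, on which $S_n$ acts by relabelling. The sequence has
\emph{hook type $(p,q)$} if, for every $n$, the Young diagram $\lambda$ of
every irreducible constituent of $\cL_n$ satisfies $\lambda_{p+1}\leq q$.
\end{definition}

Both conditions can be read from Gram matrices of joint moments. There are
about $n^n$ words in (1), so moderate growth requires many linear relations,
but it does not prescribe any of them.

\begin{definition}\label{def:star}
Let $\cE$ be a Hilbert space with a selfadjoint unitary $\Gamma$ and a unit
vector $\omega=\Gamma\omega$. Let $x_1,\ldots,x_{p+q}\in B(\cE)$ be
selfadjoint, where the first $p$ commute with $\Gamma$ and the last $q$
anticommute with $\Gamma$. On the infinite tensor power of $(\cE,\omega)$ put
\[
x_\alpha^{(n)}:=
\begin{cases}
1^{\otimes(n-1)}\otimes x_\alpha\otimes1\otimes\cdots,&\alpha\leq p,\\
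\Gamma^{\otimes(n-1)}\otimes x_\alpha\otimes1\otimes\cdots,&\alpha>p.
\end{cases}
\]
Let $b_1,\ldots,b_{p+q}$ be bounded selfadjoint operators on a Hilbert space
$\cK$ with a unit vector $\kappa$. The sequence
\begin{equation}\label{eqn:star}
\widehat a_n:=\sum_{\alpha=1}^{p+q}x_\alpha^{(n)}\otimes b_\alpha,\qquad n\geq1,
\end{equation}
in the vector state given by $\omega^{\otimes\infty}\otimes\kappa$, is called a
\emph{star model of rank $(p|q)$}. Zero terms are allowed in (\ref{eqn:star}).
\end{definition}

Thus independent identical systems sit at the leaves of a star-shaped graph,
and $\widehat a_n$ couples the $n$-th leaf to the center. For $m\neq n$, the
operators $x_\alpha^{(m)}$ and $x_\beta^{(n)}$ anticommute if $\alpha,\beta>p$,
and commute otherwise.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\ans$ has moderate growth.
\item[(b)] $\ans$ has hook type $(p,q)$, for some $p,q$.
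\item[(c)] The distribution of $\ans$ is a mixture of distributions of star
models of rank $(p|q)$, for some $p,q$.
\end{enumerate}
Moreover, (b) and (c) are equivalent for every fixed $(p,q)$, and under
(\ref{eqn:growth}) they hold with $p=q=\lfloor C\rfloor$. If $\ans$ is
extremal, then a single star model suffices in (c).
\end{theorem}

\begin{remark}\label{rem:earlier}
(1) For general exchangeable sequences, K\"ostler's de Finetti theorem
\cite{Ko2010} gives conditional independence over the tail algebra; see
\cite{DVRo2026} for recent developments. Unlike in classical probability,
this does not determine the joint moments. Concrete representations are known
when commutation or anticommutation is assumed from the start
\cite{St1969,CrFi2012}, or when $S_\infty$ is replaced by a stronger quantum
symmetry \cite{KoSp2009}. In Theorem \ref{thm:main} the Bose and Fermi
relations are part of the conclusion. They hold between operators which in
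general do not belong to $N$.

(2) Under $\varphi_d$, the star-generator $\gamma_n$ is modelled by the flip
$\sum_{i,j}e_{ji}^{(n)}\otimes e_{ij}$ between two copies of $\bC^d$, with the
normalized trace on every copy of $M_d(\bC)$. Written in a selfadjoint basis,
this is a star model of rank $(d^2|0)$. Replacing the normalized trace by
another state gives the characters of \cite{CaKoNi2022}. So the theorem says
that every sequence of moderate growth has a realization of Schur--Weyl type.

(3) Conditions (a) and (b) are modelled on the hook theorem for PI-algebras
\cite{AmRe1982} and on Deligne's theorem for symmetric tensor categories
\cite{De2002}. There are statements of the same kind for graph parameters
\cite{ReSe2018,Wh2026}. In our setting no tensor category with duals is given,
and the first task is to produce one. A related exponential bound on
dimensions is used in \cite{JuUd2015} as a hypothesis for rigidity results.

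(4) Boundedness and traciality are both used in the proof. We do not
classify the sequences of faster growth. These include non-trivial free
sequences, and the star-generators under the canonical trace \cite{Bi1995}.
\end{remark}

\subsection{The central limits.}
$\ $

\noindent
The $a_n$ converge weakly to an element $A_0\in N$, and the moments of the
sequence $a_n-A_0$ vanish whenever some letter occurs exactly once (see
Notation \ref{not:oneletter}). We call $\ans$ \emph{centered} if $A_0=0$.
For a pair-partition $\pi$ of $\{1,\ldots,k\}$ put
\[
\bt(\pi):=\varphi\bigl((a_{i(1)}-A_0)\cdots(a_{i(k)}-A_0)\bigr),
\]
where $i$ is any tuple whose level sets are the blocks of $\pi$. Let
$s_{1,n},s_{2,n},\ldots$ be the sums of $n^{-1/2}(a_i-A_0)$ over disjoint sets
of $n$ letters. The CLT of \cite{BoSp1996} says that
$\varphi(s_{j(1),n}\cdots s_{j(k),n})$ converges to $\sum\bt(\pi)$, summed over
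the pair-partitions on whose blocks $j$ is constant. Hence knowing the
multi-variate limit is the same as knowing $\bt$.

\begin{definition-and-remark}\label{def:gauss}
A function $\bt$ on pair-partitions is \emph{Gaussian of rank $(p|q)$} if
\begin{equation}\label{eqn:gauss}
\bt(\pi)=\sum_{\alpha}(-1)^{\mathrm{cr}(\pi,\alpha)}
\Bigl(\prod_{\{i<j\}\in\pi}C_{\alpha(i)\alpha(j)}\Bigr)
\langle b_{\alpha(1)}\cdots b_{\alpha(k)}\kappa,\kappa\rangle .
\end{equation}
Here the $b$'s and $\kappa$ are as in Definition \ref{def:star}, and
$[C_{\alpha\beta}]$ is a positive semidefinite complex matrix, block diagonal
with blocks of sizes $p$ and $q$. The sum runs over all maps
$\alpha:\{1,\ldots,k\}\to\{1,\ldots,p+q\}$, and $\mathrm{cr}(\pi,\alpha)$ counts
the crossings between blocks on which $\alpha>p$.

Equation (\ref{eqn:gauss}) is the Wick formula for independent copies of the
\emph{Gaussian matrix} $\sum_\alpha G_\alpha\otimes b_\alpha$, where the
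$G_\alpha$ are $p$ bosonic (CCR) and $q$ fermionic (CAR) quasi-free variables
with covariance $[C_{\alpha\beta}]$. The matrices $b_\alpha$ may have infinite
size. If they are finite, $q=0$ and the covariance is real, this is an ordinary
Gaussian random matrix.
\end{definition-and-remark}

\begin{theorem}\label{thm:clt}
(1) If $\ans$ has hook type $(p,q)$, then $\bt$ is a mixture of Gaussian
functions of rank $(p|q)$. If $\ans$ is also extremal, then $\bt$ is itself
Gaussian of rank $(p|q)$.

(2) If $\ans$ is centered and $\bt$ is a mixture of Gaussian functions of rank
$(p|q)$, then the distribution of $\ans$ is a mixture of distributions of star
models of rank $(p|q)$.

In particular, a centered sequence has such a limit, for some $p,q$, if and
only if it has moderate growth.
\end{theorem}

For the two limits which occur in \cite{KoNi2021}, the answer is completely
explicit. Fix $d\geq1$ and $\theta\in\{0,1/d^2\}$, and consider the covariance
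\begin{equation}\label{eqn:cov}
\rho(x_{ij}x_{kl})=\frac1d\,\delta_{il}\delta_{jk}-\theta\,\delta_{ij}\delta_{kl},
\qquad 1\leq i,j,k,l\leq d.
\end{equation}
It is that of the GUE for $\theta=0$, and of the traceless GUE for
$\theta=1/d^2$. Let $\bt_{d,\theta}$ be the function on pair-partitions given by
independent copies of this Gaussian random matrix, under the expected
normalized trace.

\begin{corollary}\label{cor:gue}
A centered sequence has $\bt=\bt_{d,\theta}$ if and only if its distribution is
a mixture of distributions of sequences of matrices
\[
[\,x_{ij}^{(n)}\,]_{i,j=1}^d\quad\text{in}\quad
\bigl(\cB^{\otimes\infty}\otimes M_d(\bC),\ \rho^{\otimes\infty}\otimes\tr_d\bigr).
\]
Here $\rho$ is a state on a unital $C^*$-algebra $\cB$, the matrix
$[x_{ij}]\in M_d(\cB)$ is selfadjoint with centered entries satisfying
(\ref{eqn:cov}), and $x_{ij}^{(n)}$ is the copy of $x_{ij}$ in the $n$-th tensor
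factor.
\end{corollary}

\begin{remark}
The choice $x_{ij}=e_{ji}-\delta_{ij}/d$ in $(M_d(\bC),\tr_d)$ gives the
centered star-generators. Their limit is therefore the traceless GUE, which is
\cite[Theorem 1.1]{KoNi2021} in the form given in \cite{CaKoNi2022}. Once a star
model is available, passing to its limit is the classical computation of Giri
and von Waldenfels \cite{GivW1978,vW1978}. The new content of Theorem
\ref{thm:clt} and Corollary \ref{cor:gue} is the existence of the model. Their
converse statements concern the multi-variate limit, and not only the law of
a single sum.
\end{remark}

\subsection{In the background: one variable as a bimodule over the others.}
$\ $

\noindent
The proof of Theorem \ref{thm:main} examines the position of one variable
relative to infinitely many others.

\begin{notation}\label{not:setup}
Suppose $\ans$ is extremal, and rescale it so that $\|a_n\|\leq1/2$. Relabel
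the sequence by $\bZ$, and put $J:=\{0,-1,-2,\ldots\}$. For $S\subseteq\bZ$, let
$\Sym(S)$ be the group of finitary permutations of $S$, and put
\[
N_S:=W^*(a_i\mid i\in S),\qquad M_S:=N_S\rtimes\Sym(S)\subseteq M:=M_\bZ .
\]
We write $u_g$ for the canonical unitaries of the crossed product, and
$\varphi$ for its canonical trace. Finally, put
\[
Q:=M_J,\qquad Q_n:=W^*(Q,a_1,\ldots,a_n).
\]
The crossed product serves to make $Q$ a II$_1$ factor (Remark
\ref{rem:inj}). A Hilbert $Q$-bimodule is \emph{bifinite} if its left and right
dimensions over $Q$ are finite.
\end{notation}

The difficult implications in Theorem \ref{thm:main} follow from three
propositions, all in the setting of Notation \ref{not:setup}.

\begin{proposition}\label{prop:A}
If $\ans$ has moderate growth, or has hook type $(p,q)$, then $L^2(Q_1)$ is a
direct sum of bifinite $Q$-bimodules.
\end{proposition}

A \emph{slice} of $A\in B(\cE\otimes\cK)$ is an operator $(f\otimes\id)(A)\in
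B(\cK)$, where $f$ is a normal functional on $B(\cE)$.

\begin{proposition}\label{prop:B}
Suppose $L^2(Q_1)$ is a direct sum of bifinite $Q$-bimodules. Then there exist
$(\cE,\Gamma,\omega)$ as in Definition \ref{def:star}, a separable Hilbert
$Q$-module $\cK$ with a unit vector $\kappa$, and selfadjoint
$A^0,A^1\in B(\cE\otimes\cK)$, which respectively commute and anticommute with
$\Gamma\otimes1$, such that the following hold.

(1) For every $n\geq0$ there is a representation $\pi_n$ of $Q_n$ on
$\cE^{\otimes n}\otimes\cK$ with
\begin{equation}\label{eqn:pin}
\pi_n(y)=1\otimes y\ \ (y\in Q),\qquad
\pi_n(a_i)=A^0_i+\Gamma_1\cdots\Gamma_{i-1}A^1_i\ \ (1\leq i\leq n),
\end{equation}
where a subscript indicates which copy of $\cE$ is used. The vector
$\omega^{\otimes n}\otimes\kappa$ implements $\varphi$. Compressing the last copy
of $\cE$ to $\bC\omega$ turns $\pi_n$ into $\pi_{n-1}\circ E_{Q_{n-1}}$, where
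$E_{Q_{n-1}}$ is the trace-preserving conditional expectation.

(2) Let $\cR$ be the von Neumann algebra generated by the slices of $A^0$ and
$A^1$. For every non-zero projection $e\in\cR$ and every infinite
$U\subseteq J$, the span of $N_U\,e\,\cK$ is dense in $\cK$.
\end{proposition}

This is a star model of possibly infinite rank. The last proposition bounds
the rank.

\begin{proposition}\label{prop:C}
In the setting of Proposition \ref{prop:B}, let $\cV_\ee$ be the space of slices
of $A^\ee$, for $\ee=0,1$. If (\ref{eqn:growth}) holds, then $\dim\cV_0\leq C$ and
$\dim\cV_1\leq C$. If $\ans$ has hook type $(p,q)$, then $\dim\cV_0\leq p$ and
$\dim\cV_1\leq q$.
\end{proposition}

\begin{remark}
Proposition \ref{prop:A} is proved by a law of large numbers for the
star-generators, which now act on long words in an arbitrary exchangeable
sequence. Limits of star-generators are the main tool in the proofs of Thoma's
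theorem in \cite{Ok1999,GoKo2010}. Here they play the role of the statistics
parameter of Doplicher, Haag and Roberts \cite{DHR1971}. Proposition
\ref{prop:B} adapts the exchange construction of \cite{DHR1971}, with disjoint
sets of letters in place of spacelike separated regions, and then invokes the
duality theorem of Doplicher and Roberts \cite{DoRo1989}. Proposition
\ref{prop:C} uses John's ellipsoid theorem.
\end{remark}

\subsection{Organization of the paper.}
$\ $

\noindent
Section 2 collects preliminaries. Propositions \ref{prop:A}, \ref{prop:B} and
\ref{prop:C} are proved in Sections 3, 4 and 5 respectively. Notation
\ref{not:setup} is in force in these four sections. Section 6 deduces Theorems
\ref{thm:main} and \ref{thm:clt} and Corollary \ref{cor:gue}.

\section{Review of exchangeability and of bimodules}

\begin{remark}\label{rem:inj}
(1) An injection $\beta:S\to\bZ$ induces a trace-preserving isomorphism
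$M_S\to M_{\beta(S)}$, by $a_i\mapsto a_{\beta(i)}$ and
$u_g\mapsto u_{\beta g\beta^{-1}}$. We write $\xi\mapsto\beta\cdot\xi$ for the
resulting isometry of $L^2$-spaces. For $g\in\Sym(\bZ)$ one has
$g\cdot\xi=u_g\xi u_g^*$, and group algebras will act on $L^2(M)$ through this
action. If $g_m\in\Sym(\bZ)$ agree with $\beta$ on finite sets which increase to
$S$, then $g_m\cdot\xi\to\beta\cdot\xi$ for all $\xi\in L^2(M_S)$.

(2) For infinite $S$, the algebra $M_S$ is a II$_1$ factor. Indeed, if
$\sum z_gu_g$ is central, then $\|z_g\|_2$ is constant on conjugacy classes, so
$z_g=0$ for $g\neq1$. Hence the center consists of permutation-invariant
central elements of $N_S$. A non-trivial projection of this kind would split
the distribution, contrary to extremality.
\end{remark}

Let $E_S$ be the trace-preserving conditional expectation onto $M_S$. The next
lemma is a form of the conditional independence from \cite{Ko2010}.

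\begin{lemma}\label{lem:indep}
Let $S,T,U\subseteq\bZ$ be pairwise disjoint, with $S$ infinite. Then
$E_{S\cup T}(y)=E_S(y)$ for $y\in M_{S\cup U}$. This element is in $N_S$ if
$y\in N_{S\cup U}$. Multiplication defines an isometry
\[
L^2(M_{S\cup T})\otimes_{M_S}L^2(M_{S\cup U})\to L^2(M_{S\cup T\cup U}).
\]
\end{lemma}

\begin{proof}
We may take $y$ to be a word in the generators $a_i,u_g$. Obtain $y_m\in M_S$ by
relabelling those letters of $y$ which lie in $U$ as new letters of $S$, tending
to infinity with $m$. For every word $y'\in M_{S\cup T}$, exchangeability gives
$\varphi(y'y_m)=\varphi(y'y)$ for large $m$. Thus $y_m\to E_{S\cup T}(y)$ weakly,
which proves the first two assertions. The third follows from
$\|y'y\|_2^2=\varphi(y'E_S(yy^*)y'^*)$.
\end{proof}

\begin{notation-and-remark}\label{not:oneletter}
Call $\xi\in L^2(M)$ a \emph{one-letter} vector if it is fixed by
$\Sym(\bZ\setminus\{1\})$. In that case put $\xi_1:=\xi$ and
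$\xi_i:=(1,i)\cdot\xi$ for $i\neq1$. By Remark \ref{rem:inj}(1),
$\xi_i\in L^2(M_{S\cup\{i\}})$ for every infinite $S$.

Let $\cT$ be the \emph{tail algebra}, the intersection of the $N_S$ over all
infinite $S$. It is fixed pointwise by all permutations. For a one-letter
element $v\in N$, Lemma \ref{lem:indep} shows that
\[
E(v):=E_S(v_i)\qquad(S\text{ infinite},\ i\notin S)
\]
belongs to $\cT$ and does not depend on $S$ or $i$. Consequently $v_i\to E(v)$
weakly as $|i|\to\infty$.

These facts do not use extremality. They show that $A_0=E(a_1)$, and that a
variable whose letter occurs only once in a joint moment may be replaced by
$A_0$.
\end{notation-and-remark}

\begin{remark}\label{rem:bimod}
We use the following standard facts on a II$_1$ subfactor $P\subseteq M$; see
\cite{AnPo,Bis1997}. The basic construction $\langle M,e_P\rangle$ consists of the
right $P$-linear operators on $L^2(M)$, and has a trace with
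$\Tr(ye_Py')=\varphi(yy')$. The $P$-sub-bimodules of $L^2(M)$ correspond to the
projections in $P'\cap\langle M,e_P\rangle$, and $\Tr$ gives their right
dimension. A right module has finite dimension if and only if it is finitely
generated, and it then has a finite orthonormal basis over $P$. Inducing a
module to a larger II$_1$ factor preserves its dimension. The bifinite
$P$-bimodules form a $C^*$-tensor category with conjugates and with irreducible
unit $L^2(P)$.
\end{remark}

The next lemma belongs to the theory of quasi-normalizers (compare
\cite[Section 1.4]{Po2006}). We include a proof of the version we need.

\begin{lemma}\label{lem:qn}
Let $\cF\subseteq L^2(M)$ be the closed span of the $P$-sub-bimodules of finite
right dimension. Then $\cF\cap M$ is a norm-closed algebra containing $P$. If
$a=a^*\in\cF\cap M$, then $L^2(W^*(P,a))$ is a direct sum of bifinite bimodules.
\end{lemma}

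\begin{proof}
Let $X$ be a sub-bimodule with orthonormal right basis $\eta_1,\ldots,\eta_k$.
For a unitary $u\in P$ we have $u\eta_i=\sum_j\eta_jE_P(\eta_j^*u\eta_i)$, and it
follows that $h=\sum\eta_i\eta_i^*\in L^1(M)$ commutes with $P$. For $t>0$ the
elements $y_i=1_{[0,t]}(h)\eta_i$ therefore belong to $M$ and satisfy
$Py_i\subseteq\sum_jy_jP$. If $Y$ is a sub-bimodule with finite right basis
$(\zeta_l)$, then the closed span of the $Yy_jP$ is a bimodule, generated on the
right by the finitely many $\zeta_ly_j$. Thus $\cF y_i\subseteq\cF$. Letting
$t\to\infty$ gives $y\eta_i\in\cF$ for all $y\in\cF\cap M$. Hence
$y\cF\subseteq\cF$, which proves the first assertion.

It follows that $H:=L^2(W^*(P,a))\subseteq\cF$. Let $Y\subseteq H$ be a non-zero
sub-bimodule. Projecting onto $Y$ a suitable bimodule of finite right
dimension, we get a non-zero $Y_1\subseteq Y$ of finite right dimension. In the
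same way, $Y_1^*\subseteq H$ contains a non-zero $Y_2$ of finite right dimension.
Then $Y_2^*\subseteq Y_1$ is bifinite. A maximality argument finishes the proof.
\end{proof}

\begin{remark}\label{rem:sn}
We need two facts about $S_n$. First, the Jucys--Murphy elements
$X_i=\sum_{j=i+1}^n(i,j)$, $1\leq i\leq n$, commute. In the irreducible
representation $\lambda$, each joint eigenvalue lists the contents (column
minus row) of the boxes of $\lambda$ in some order \cite{OkVe1996}.

Second, let $S_n$ act on $(\bC^{p+q})^{\otimes n}$ by permuting the factors, with
a sign $-1$ whenever two of the last $q$ basis vectors pass each other. We
denote this module by $(\bC^{p|q})^{\otimes n}$. Its constituents are exactly the
$\lambda$ with $\lambda_{p+1}\leq q$ \cite{BeRe1987}. In particular, these
satisfy $\dim\lambda\leq(p+q)^n$.
\end{remark}

A word is \emph{multilinear} if no letter is repeated in it; the empty word is
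allowed. The hook condition only refers to such words, but it has the
following self-improvement.

\begin{lemma}\label{lem:gaps}
Suppose $\ans$ has hook type $(p,q)$. Let $U_0,\ldots,U_n\subseteq J$ be pairwise
disjoint infinite sets, and let $w_i\in N_{U_i}$. Then every constituent
$\lambda$ of the $S_n$-module generated by $w_0a_1w_1\cdots a_nw_n$ has
$\lambda_{p+1}\leq q$.
\end{lemma}

\begin{proof}
We must show that the central idempotent of a diagram outside the hook
annihilates this element. If all the $w_i$ are multilinear words, this follows
from the hypothesis and the branching rule. We now treat the $w_i$ one at a
time. It suffices to prove the following, for $U$ infinite and
$L_s,R_s\in N_{\bZ\setminus U}$: if $\sum_{s=1}^mL_swR_s=0$ for all multilinear
words $w$ with letters in $U$, then the same holds for all $w\in N_U$.

Let $e_U\in M_m(\bC)\otimes N$ be the join of the range projections of the
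columns $(wR_s)_{s=1}^m$, over these multilinear words $w$. For $i\in U$ we have
$e_{U\setminus\{i\}}\leq e_U$. The two projections have the same trace, since an
injection which maps $U$ onto $U\setminus\{i\}$ and fixes all other letters
carries one to the other. So they are equal. But $a_i$ maps the range of
$e_{U\setminus\{i\}}$ into the range of $e_U$. Hence $e_U$ commutes with $N_U$, and
its range contains that of $(wR_s)_s$ for every $w\in N_U$. The row $(L_s)_s$
vanishes on this range, as required.
\end{proof}

Let $G$ be a compact group and let $z\in G$ be central with $z^2=1$. We write
$\Rep(G,z)$ for the category of finite-dimensional unitary representations of
$G$, graded by the action of $z$. Its symmetry is the graded flip
$\xi\otimes\eta\mapsto(-1)^{|\xi||\eta|}\eta\otimes\xi$.

\begin{theorem}[Doplicher--Roberts \cite{DoRo1989}; see \cite{Mu2007} for this
formulation]\label{thm:DR}
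Let $\cC$ be an essentially small $C^*$-tensor category with finite direct sums,
subobjects, conjugates, irreducible unit and a unitary symmetry. Then there
exist $(G,z)$ and a unitary symmetric monoidal equivalence
$\Phi:\Rep(G,z)\to\cC$.
\end{theorem}

\section{A law of large numbers for star-generators, and proof of
Proposition \ref{prop:A}}

We assume the hypothesis of Proposition \ref{prop:A}, and we put
$P:=M_{\bZ\setminus\{1\}}$. By relabelling, the inclusion $P\subseteq W^*(P,a_1)$
is isomorphic to $Q\subseteq Q_1$. In view of Lemma \ref{lem:qn}, our task is to
show that $a_1\in\cF$. We first replace $a_1$ by an element whose long products
are unit vectors.

\begin{lemma}\label{lem:v}
There exist a one-letter element $v\in N$ and a constant $L$ such that:
\begin{enumerate}
\item[(i)] $E(v^*v)=E(vv^*)=1$;
\item[(ii)] $W^*(v_j\mid j\neq1)=N_{\bZ\setminus\{1\}}$, and $a_1$ lies in the
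norm-closed algebra generated by $v$ and $\cT$;
\item[(iii)] the distance in $L^2(M)$ from $\Psi_n:=v_1\cdots v_n$ to the sum of
the $S_n$-isotypic components with $\dim\lambda\leq L^n$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that (\ref{eqn:growth}) holds, and take $v=\exp(\mathrm ia_1)$.
Then (i) is clear, and (ii) follows from the series of the logarithm. Expand
$\Psi_n$ in power series. The terms of total degree greater than $3n$ have total
norm at most $\sum_{k>3n}n^k/k!$, which tends to $0$. The other terms lie in an
$S_n$-invariant subspace of $\cW_{3n}$. So (iii) holds with $L=C^3$.

Suppose next that the hook type is $(p,q)$. Put
\[
c:=\bigl(1-E((a_1-A_0)^2)\bigr)^{1/2}\in\cT,\qquad
v:=(c+a_1-A_0)\exp(\mathrm iA_0).
\]
Here $c^2\geq3/4$, and (i) is a direct computation. The algebra
$W^*(v_j\mid j\neq1)$ contains $E(v)=c\exp(\mathrm iA_0)$. It therefore contains
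$c$ and $A_0$, and then all $a_j$ with $j\neq1$. This gives (ii).

Write $v=k+a_1k'$ with $k,k'\in\cT$, and expand $\Psi_n$ according to the set
$F\subseteq\{1,\ldots,n\}$ of positions where the second summand is chosen. The
term indexed by $F$ is fixed by the permutations of the complement of $F$. By
Lemma \ref{lem:gaps}, it generates a $\Sym(F)$-module whose constituents are in
the hook. Thus the constituents of the $S_n$-module which it generates have
dimension at most $\binom n{|F|}(p+q)^{|F|}$. So (iii) holds with $L=p+q+1$.
\end{proof}

We fix such a $v$. Property (i) implies that
\begin{equation}\label{eqn:isom}
\|v_i\eta\|_2=\|\eta v_i\|_2=\|\eta\|_2
\qquad\text{for }\eta\in L^2(M_{\bZ\setminus\{i\}}).
\end{equation}
Let $e_\cF\in P'\cap\langle M,e_P\rangle$ be the projection onto $\cF$, and put
\[
\xi:=(1-e_\cF)v\in L^2(M).
\]
This is a one-letter vector, since $P$ contains the $u_g$ with $g(1)=1$. We will
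prove that $\xi=0$.

\begin{lemma}\label{lem:mixing}
Let $y\in M$ be a one-letter element. There are numbers $\ee_\ell\geq0$, whose
Ces\`aro means tend to $0$, such that
\[
\|E_P(\xi^*y_jUv_1)\|_2^2=\ee_\ell
\]
whenever $j\neq1$ and $U=v_{i(1)}\cdots v_{i(\ell)}$ with distinct letters outside
$\{1,j\}$.
\end{lemma}

\begin{proof}
The group $\Sym(\bZ\setminus\{1\})$ acts on $L^2(\langle M,e_P\rangle,\Tr)$ by
conjugation with the $u_g$. Let $\Pi$ be the projection onto the invariant
vectors. Say that a vector is supported on a finite set $F\not\ni1$ if it is
fixed by the pointwise stabilizer of $F$ in this group. If $B,B'$ are supported
on disjoint sets $F,F'$, then
\begin{equation}\label{eqn:HS}
\langle B,B'\rangle=\langle\Pi B,B'\rangle .
\end{equation}
Indeed, choose $g_m$ fixing $F'$ pointwise, with the sets $g_m(F)$ pairwise
disjoint. Then $\langle g_mB,B'\rangle=\langle B,B'\rangle$, while every weak
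cluster point of $(g_mB)$ is invariant and hence equals $\Pi B$.

For invariant $B$ define $TB:=\Pi(v_2Bv_2^*)$. The number
$\|v_jB\|_2^2=\Tr(B^*v_j^*v_jB)$ does not depend on $j\neq1$. Since $v_j^*v_j\to1$
weakly, it equals $\|B\|_2^2$. Similarly $\|Bv_j\|_2=\|B\|_2$. As
$\langle TB,B'\rangle=\langle v_2B,B'v_2\rangle$ for invariant $B,B'$, the map $T$ is
a contraction, and $TB=B$ implies $v_jB=Bv_j$ for all $j\neq1$.

Put $Z:=v_1e_Pv_1^*$ and $Z':=(1-e_\cF)Z(1-e_\cF)$. Both are positive invariant
vectors. Induction on $\ell$, using (\ref{eqn:HS}), gives $\Pi(UZU^*)=T^\ell Z$.
For $w\in M$ one has $\|E_P(\xi^*w)\|_2^2=\Tr(Z'we_Pw^*)$. Therefore, using
(\ref{eqn:HS}) once more,
\[
\|E_P(\xi^*y_jUv_1)\|_2^2=\langle UZU^*,y_j^*Z'y_j\rangle
=\langle T^\ell Z,y_j^*Z'y_j\rangle=:\ee_\ell ,
\]
and the last expression does not depend on $j$.

By the mean ergodic theorem, the Ces\`aro means of $T^\ell Z$ converge to a
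positive invariant $B$ with $TB=B$. This $B$ commutes with $v_j$ and $v_j^*$ for
$j\neq1$, and with the $u_g\in P$. By Lemma \ref{lem:v}(ii) it commutes with $P$.
Its spectral projections away from $0$ have finite trace, so $B=e_\cF B$. Since
$y_j\in P$ commutes with $e_\cF$, we get $\langle B,y_j^*Z'y_j\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:lln}
One has
$\|(\gamma_1+\cdots+\gamma_{n-1})\cdot(\xi v_2\cdots v_n)\|_2=o(n)$.
\end{lemma}

\begin{proof}
Write $Y=\sum_{j=2}^n(1,j)$ and $V=v_2\cdots v_n$, and fix a one-letter $y\in M$.
Let $j,k\in\{2,\ldots,n\}$ be distinct. The permutation $\sigma=(1,k)(1,j)$ maps
$1\mapsto j\mapsto k\mapsto1$, so
\[
\sigma\cdot(yV)=y_jUv_1U',\qquad U=v_{\sigma(2)}\cdots v_{\sigma(k-1)},\quad
U'=v_{\sigma(k+1)}\cdots v_{\sigma(n)}.
\]
Put $S=J\cup\{2,\ldots,k\}\cup\{j\}$ and $\zeta=E_P(\xi^*y_jUv_1)$. By Lemmas
\ref{lem:indep} and \ref{lem:mixing}, $\zeta\in L^2(M_S)$ and
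$\|\zeta\|_2^2=\ee_{k-2}$. Since $U'V^*\in P$,
\[
\langle(1,j)\cdot(yV),(1,k)\cdot(\xi V)\rangle=\varphi(\zeta U'V^*)
=\varphi\bigl(\zeta D\,(v_2\cdots v_k)^*\bigr),
\]
where $D=E_S(U'v_n^*\cdots v_{k+1}^*)$.

Lemma \ref{lem:indep} lets us compute $D$ from the inside out, at the positions
$m=n,n-1,\ldots,k+1$. At a position $m\neq j$ we apply the unital completely
positive map $w\mapsto E_S(v_mwv_m^*)$ on $M_S$. At position $j$, if $j>k$, we
apply $w\mapsto v_kwv_j^*$. Hence $\|D\|\leq\|v\|^2$, and the above inner product
has modulus at most $\|v\|^2\ee_{k-2}^{1/2}$. Adding the terms with $j=k$,
\[
|\langle Y\cdot(yV),Y\cdot(\xi V)\rangle|
\leq n\|y\|_2\|\xi\|_2+n\|v\|^2\sum_{k=2}^n\ee_{k-2}^{1/2}=o(n^2).
\]
Together with (\ref{eqn:isom}), this gives
$\limsup n^{-2}\|Y\cdot(\xi V)\|_2^2\leq\|\xi-y\|_2\|\xi\|_2$. The one-letter
elements of $M$ are dense among the one-letter vectors, so the limit is $0$.
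\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:A}.}
Suppose that $c:=\|\xi\|_2^2>0$. For $1\leq i\leq n$ put
\[
\Xi_i:=v_1\cdots v_{i-1}\,\xi_i\,v_{i+1}\cdots v_n .
\]
By (\ref{eqn:isom}), $\|\Psi_n\|_2=1$ and
$\langle\Psi_n,\Xi_i\rangle=\|\Xi_i\|_2^2=c$. Also, by (\ref{eqn:isom}) and Lemma
\ref{lem:lln} applied to the letters $i,\ldots,n$, we have
$\|X_i\cdot\Xi_i\|_2=o(n)$ uniformly in $i$.

Fix $\delta>0$, and let $e_i$ be the spectral projection of $X_i$ for
$[-\delta n,\delta n]$. Then $\|(1-e_i)\Xi_i\|_2=o(1)$, so
$c\leq\sqrt c\,\|e_i\Psi_n\|_2+o(1)$. Consequently
\[
\frac1n\sum_{i=1}^n\langle e_i\Psi_n,\Psi_n\rangle\geq c-o(1).
\]
On the $\lambda$-isotypic component, $\sum e_i$ acts as the number of boxes of
$\lambda$ with content in $[-\delta n,\delta n]$. By Lemma \ref{lem:v}(iii), for
large $n$ there is thus a diagram $\lambda$ with $\dim\lambda\leq L^n$ which has at
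least $cn/2$ such boxes.

Every box of $\lambda$ has one coordinate at most $\sqrt n$. For large $n$, the
boxes just found therefore belong to the subdiagram $\mu$ of boxes with both
coordinates at most $2\delta n$. All hooks of $\mu$ have length at most
$4\delta n$. For small $\delta$, the hook length formula gives
\[
L^n\geq\dim\lambda\geq\dim\mu\geq\frac{|\mu|!}{(4\delta n)^{|\mu|}}
\geq\Bigl(\frac{c}{8\mathrm e\delta}\Bigr)^{cn/2}.
\]
This is false if $\delta$ was chosen small enough in terms of $c$ and $L$.

Hence $\xi=0$, that is, $v\in\cF$. Lemma \ref{lem:v}(ii) and Lemma \ref{lem:qn}
give $a_1\in\cF$, and then the required decomposition.
\hfill$\square$
\end{ad-hoc-item}

\section{The exchange symmetry of bimodules, and proof of
Proposition \ref{prop:B}}

In this section $F,F'$ denote disjoint finite sets of positive integers, and
$H_F:=L^2(M_{J\cup F})$. For $Q$-sub-bimodules $X\subseteq H_F$ and
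$Y\subseteq H_{F'}$, Lemma \ref{lem:indep} provides the multiplication isometry
\[
m_{X,Y}:X\otimes_QY\to H_{F\cup F'},
\]
whose range we denote by $XY$.

\begin{lemma}\label{lem:extend}
Let $\beta:J\cup F\to J\cup F\cup F'$ be a bijection which fixes $F$ pointwise. If
$T$ is a bounded $Q$-bimodule map on $H_F$, then
$\widetilde T:=\beta T\beta^{-1}$ is an $M_{J\cup F'}$-bimodule map on
$H_{F\cup F'}$ which extends $T$. In particular, it acts as $T\otimes1$ on
$H_FH_{F'}$ and as $1\otimes T$ on $H_{F'}H_F$.
\end{lemma}

\begin{proof}
The bimodule property holds because $\beta$ carries $Q$ onto $M_{J\cup F'}$. The
restriction of $\beta^{-1}$ to $J\cup F$ fixes $F$ and maps $J$ into $J$. By Remark
\ref{rem:inj}(1), it acts on $H_F$ as a strong limit of conjugations by unitaries
$u_g\in Q$. So it commutes with $T$, and
$\widetilde T\eta=\beta\beta^{-1}T\eta=T\eta$ for $\eta\in H_F$.
\end{proof}

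\begin{lemma}\label{lem:commute}
If $X\subseteq H_F$ and $Y\subseteq H_{F'}$ are bifinite, then $XY=YX$.
\end{lemma}

\begin{proof}
Let $e_X$ be the projection of $H_F$ onto $X$. The range $\beta\cdot X$ of
$\widetilde e_X$ contains $XH_{F'}$. Both spaces have right dimension over the
factor $M_{J\cup F'}$ equal to the right dimension of $X$ over $Q$: the first by
relabelling, the second by induction of modules. This dimension is finite, so
the two spaces coincide. The same argument with left dimensions shows that
$\beta\cdot X=H_{F'}X$. Thus $XH_{F'}=H_{F'}X$.

Now apply $\widetilde e_Y$, obtained from Lemma \ref{lem:extend} with $F$ and $F'$
interchanged. It maps the left-hand side onto $XY$, and the right-hand side onto
$YX$.
\end{proof}

Let $\cC$ be the full subcategory of $Q$-bimodules formed by the finite direct
sums of bifinite bimodules which embed in some $H_F$. By relabelling, a bimodule
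which embeds in $H_F$ also embeds in $H_{F'}$ whenever $|F'|\geq|F|$. Hence $\cC$ is
closed under tensor products. It is also closed under subobjects and under
conjugates, as $\overline X\cong X^*$.

\begin{lemma}\label{lem:symmetry}
The unitaries $c_{X,Y}:=m_{Y,X}^*m_{X,Y}$, formed by using embeddings of $X$ and
$Y$ on disjoint sets of letters, define a unitary symmetry on $\cC$.
\end{lemma}

\begin{proof}
They are unitary by Lemma \ref{lem:commute}. Let $T:X\to X'$ be a morphism between
sub-bimodules of $H_F$, extended by zero to $H_F$. Lemma \ref{lem:extend} gives
\[
\widetilde Tm_{X,Y}=m_{X',Y}(T\otimes1),\qquad
\widetilde Tm_{Y,X}=m_{Y,X'}(1\otimes T).
\]
Hence $c_{X',Y}(T\otimes1)=(1\otimes T)c_{X,Y}$. The same holds in the second
variable. In particular, $c_{X,Y}$ does not change when one of the two embeddings
is replaced by another, on letters still disjoint from those of the other
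embedding. Any two choices are connected by such moves, through a third choice
on entirely new letters. So $c$ is well defined and natural, and it extends to
direct sums.

Clearly $c_{Y,X}c_{X,Y}=1$. Finally, embed $X,Y,Z$ on three disjoint sets of letters.
By associativity of multiplication, both $c_{X,Y\otimes Z}$ and
$(1\otimes c_{X,Z})(c_{X,Y}\otimes1)$ equal $m_{Y,Z,X}^*m_{X,Y,Z}$, where $m$ now denotes
the multiplication of three factors.
\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:B}(1).}
Apply Theorem \ref{thm:DR} to $\cC$. Since $\cC$ has countably many irreducible
objects, $L^2(G)$ is separable. Extend $\Phi$ to all separable unitary
representations of $G$ by Hilbert direct sums. The extension is fully faithful
and monoidal, and it takes graded flips to the blockwise extensions of $c$. Put
$H:=L^2(Q_1)$. By hypothesis we can identify $H$ with $\Phi(\cE)$, for a
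representation $(\cE,\varrho)$ of $G$. Put $\Gamma:=\varrho(z)$. The inclusion
$L^2(Q)\subseteq H$ corresponds to a $G$-invariant unit vector $\omega\in\cE$.

Let $H^{(i)}:=L^2(W^*(Q,a_i))\cong H$. By Lemma \ref{lem:commute}, the product
$H^{(1)}\cdots H^{(n)}$ does not depend on the order of the factors. It is therefore
invariant under left multiplication by $Q$ and by each $a_i$, so
\[
L^2(Q_n)=H^{(1)}\cdots H^{(n)}\cong H\otimes_Q\cdots\otimes_QH=\Phi(\cE^{\otimes n}).
\]
Under this identification, $a_1$ acts on the first factor. The relabelling
$(i,i+1)$ acts as $c_{H,H}$ on the factors $i$ and $i+1$, by the definition of $c$.

Let $G$ act on $L^2(G)$ by left translation, and put $\cK:=\Phi(L^2(G))$. The constant
functions give an inclusion $L^2(Q)\subseteq\cK$, and we let $\kappa$ be the image of
$1$. For every representation $(V,\varrho_V)$ we have Fell's absorption unitary
\begin{equation}\label{eqn:fell}
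f\mapsto\bigl(g\mapsto\varrho_V(g)^{-1}f(g)\bigr)
\qquad\text{on }L^2(G;V)=V\otimes L^2(G).
\end{equation}
It intertwines the tensor product action with the action on $L^2(G)$ alone.
Applying $\Phi$, we obtain unitary $Q$-bimodule maps
\[
U_V:\Phi(V)\otimes_Q\cK\to V\otimes\cK ,
\]
where on the right $V$ is only a multiplicity space. Formula (\ref{eqn:fell}) gives
two properties. First, $U_{V'}(\Phi(T)\otimes1)=(T\otimes1)U_V$ for every intertwiner
$T:V\to V'$. Second, $U_{V\otimes V'}$ is obtained by applying $1\otimes U_{V'}$ and then
the amplification of $U_V$ by the multiplicity space $V'$.

For $y\in Q_n$, acting on $L^2(Q_n)$ from the left, define
\[
\pi_n(y):=U_{\cE^{\otimes n}}\,(y\otimes_Q1)\,U_{\cE^{\otimes n}}^* .
\]
Put $A:=\pi_1(a_1)$, and let $A^0,A^1$ be its even and odd parts with respect to
$\Gamma\otimes1$. The second property shows that $\pi_n(a_1)=A_1$. The first shows
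that relabellings become graded permutations of $\cE^{\otimes n}$. Conjugating $A_1$
by these permutations gives the formula for $\pi_n(a_i)$ in (\ref{eqn:pin}). The
formula on $Q$ holds because the $U_V$ are bimodule maps.

The first property also shows that the inclusion $L^2(Q_{n-1})\subseteq L^2(Q_n)$
becomes the insertion of $\omega$ in the last copy of $\cE$. This gives the assertion
on compression. Since $\langle y\kappa,\kappa\rangle=\varphi(y)$ for $y\in Q$, it follows
that $\omega^{\otimes n}\otimes\kappa$ implements $\varphi$.
\hfill$\square$
\end{ad-hoc-item}

\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:B}(2).}
Formula (\ref{eqn:fell}), used on $L^2(G)\otimes V$, also gives unitary bimodule maps
$W_V:\cK\otimes_Q\Phi(V)\to\cK\otimes V$. Let $\cS$ be the von Neumann algebra of right
$Q$-linear operators $T$ on $\cK$ such that
\[
W_V(T\otimes_Q1)=(T\otimes1)W_V\qquad\text{for all irreducible }V.
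\]
It contains $Q$. On $\cE\otimes L^2(G)\otimes V$, the absorption unitaries for $\cE$ and
for $V$ commute. Since $1_H\otimes_QW_V$ intertwines the actions of $a_1$, it follows
that $1_\cE\otimes W_V$ intertwines $A\otimes_Q1$ with $A\otimes1$. Slices of $A^0$ and
$A^1$ are slices of $A$, so $\cR\subseteq\cS$.

We claim that $\kappa$ is separating for $\cS$. Let $T\in\cS$ with $T\kappa=0$. Then $T$
annihilates every component of $W_V(\kappa\otimes\eta)$, for $\eta\in\Phi(V)$. These
components are the images of $\eta$ under the maps $\Phi(\iota)$, where
$\iota:V\to L^2(G)$ has the form
$\iota(\zeta)(g)=\langle\varrho_V(g)^{-1}\zeta,\zeta'\rangle$. By the Peter--Weyl theorem
they span a dense subspace of $\cK$, so $T=0$.

If $T\in Q'\cap\cS$, then $T\kappa$ is a $Q$-central vector. The bimodule $L^2(Q)$
occurs only once in $\cK$, so $T\kappa\in\bC\kappa$. Hence $Q'\cap\cS=\bC$.

Now let $e\in\cR$ be a non-zero projection. It commutes with $u_g$ for $g\in\Sym(J)$,
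because $a_1$ does. For $U\subseteq J$, let $f_U\in\cS$ be the projection onto the closed
span of $N_Ue\cK$. Then $u_gf_Uu_g^*=f_{g(U)}$. In particular $f_J$ commutes with $Q$, so
$f_J=1$. Since $u_g\kappa=\kappa u_g$ and $f_U$ is right $Q$-linear, for finite $U$ the
number $\langle f_U\kappa,\kappa\rangle$ only depends on $|U|$. It increases to
$\langle f_J\kappa,\kappa\rangle=1$ as $|U|\to\infty$. So for infinite $U$ we have
$f_U\kappa=\kappa$, and therefore $f_U=1$.
\hfill$\square$
\end{ad-hoc-item}

\section{John's ellipsoid, and proof of Proposition \ref{prop:C}}

We work in the setting of Proposition \ref{prop:B}, and use two classical results.
By John's theorem \cite[Theorem 3.1]{Ba1997}, for every norm $\|\cdot\|$ on $\bR^r$ there
are linear coordinates in which $\|y\|\leq|y|$ for all $y$, together with vectors
$y_1,\ldots,y_s$ and weights $t_i>0$ such that
\begin{equation}\label{eqn:john}
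\|y_i\|=|y_i|=1,\qquad\sum_it_i=1,\qquad\sum_it_i\,y_iy_i^*=\frac1r\,I .
\end{equation}
Here $|\cdot|$ is the Euclidean norm. By Berger's power inequality \cite{Pe1966}, an
operator $b$ of numerical radius at most $1$ satisfies $\|b^k\|\leq2$ for all $k$.

\begin{lemma}\label{lem:john}
Let $b_1,\ldots,b_r\in\cR$ be selfadjoint and linearly independent, put
$b(z):=\sum z_\alpha b_\alpha$ for $z\in\bC^r$, and let $0<r'<r$. There exist words
$w_1,\ldots,w_{s-1}$ in the $a_j$, on pairwise disjoint sets of letters from $J$, with
the following property. For infinitely many $n$ there are a decomposition
$n=n_1+\cdots+n_s$ and a bounded functional $\ell$ on $B(\cK)$ such that the $n$-linear
form
\[
\psi(z_1,\ldots,z_n):=\ell\bigl(b(z_1)\cdots b(z_{n_1})\,w_1\,b(z_{n_1+1})\cdots
w_{s-1}\,b(z_{n-n_s+1})\cdots b(z_n)\bigr)
\]
generates an $S_n$-module $W\subseteq(\bC^r)^{\otimes n}$ with $\dim W\geq(r')^n$.
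\end{lemma}

\begin{proof}
A real change of coordinates does not affect the statement. So we may assume that
the norm $y\mapsto\|b(y)\|$ on $\bR^r$ is at most $|y|$ and satisfies (\ref{eqn:john}).
For a unit vector $\eta\in\cK$, the real vector $(\langle b_\alpha\eta,\eta\rangle)_\alpha$
then has length at most $1$. Hence $b(z)$ has numerical radius at most $|z|$ for
complex $z$, and
\begin{equation}\label{eqn:berger}
\|b(z)^k\|\leq2\qquad(z\in\bC^r,\ |z|=1,\ k\geq0).
\end{equation}

\emph{Step 1: a product which is not too small.}
Choose a small $\delta\in(0,1/4)$ such that $1-\delta$ is not an eigenvalue of any
$b(y_i)^2$. The spectral projection $e_i$ of $b(y_i)^2$ for $(1-\delta,1]$ is non-zero.
Take disjoint infinite sets $U_1,\ldots,U_{s-1}\subseteq J$. By Proposition
\ref{prop:B}(2), the span of $e_1N_{U_1}e_2\cdots N_{U_{s-1}}e_s\cK$ is dense in $e_1\cK$.
So there are words $w_i$ with letters in $U_i$ such that
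$e_1w_1e_2\cdots w_{s-1}e_s\neq0$. Note that $\|w_i\|\leq1$.

Consider the polynomials
\[
F_m(t):=\sum_{(1-\delta)m\leq k\leq m}\binom mk t^k(1-t)^{m-k}.
\]
On $[0,1]$ they are bounded by $1$, and they converge to the indicator of
$(1-\delta,1]$ at every $t\neq1-\delta$. The monomials of $F_m$ have degrees in
$[(1-\delta)m,m]$. The moduli of their coefficients add up to at most
$\sum_{j\leq\delta m}\binom mj2^j\leq K_\delta^m$, where $K_\delta\geq1$ and $K_\delta\to1$
as $\delta\to0$.

Put $m_i=\lfloor t_im\rfloor$. As $m\to\infty$, the product
$F_{m_1}(b(y_1)^2)\,w_1\cdots w_{s-1}F_{m_s}(b(y_s)^2)$ converges strongly to
$e_1w_1\cdots w_{s-1}e_s$. So its norm is at least some $c>0$ for large $m$. Expanding
the product, we find $n_i\in[2(1-\delta)m_i,2m_i]$ such that, with $n=\sum n_i$,
\begin{equation}\label{eqn:lower}
\|b(y_1)^{n_1}w_1\cdots w_{s-1}b(y_s)^{n_s}\|\geq cK_\delta^{-n},\qquad
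\frac{n_i}n\leq\frac{t_i}{1-2\delta}.
\end{equation}
Here we used that $n\geq2(1-2\delta)m\geq m$ for large $m$. Let $\ell$ be a functional
of norm $1$ which attains the norm in (\ref{eqn:lower}). This defines $\psi$ and $W$.

\emph{Step 2: a vector of $W$ with small norm.}
Let $\psi'\in W$ be the average of $\psi$ over $S_{n_1}\times\cdots\times S_{n_s}$. It agrees
with $\psi$ on all tensors $z_1^{\otimes n_1}\otimes\cdots\otimes z_s^{\otimes n_s}$. By
(\ref{eqn:berger}), these values have modulus at most $2^s$ when the $z_i$ are unit
vectors. The average over the unit sphere of the projections onto $\bC z^{\otimes k}$ is
the projection onto the symmetric tensors, divided by their dimension, and this
dimension is at most $(k+1)^r$. Hence $\|\psi'\|^2\leq4^s(n+1)^{rs}$.

Let $\Pi_W$ be the projection onto $W$, and put
$\mathbf y:=y_1^{\otimes n_1}\otimes\cdots\otimes y_s^{\otimes n_s}$. By (\ref{eqn:lower}),
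\begin{equation}\label{eqn:overlap}
\langle\Pi_W\mathbf y,\mathbf y\rangle\geq
\frac{|\langle\psi',\mathbf y\rangle|^2}{\|\psi'\|^2}
\geq\frac{c^2K_\delta^{-2n}}{4^s(n+1)^{rs}}.
\end{equation}

\emph{Step 3: the dimension of $W$.}
Put $D:=\sum_i(n_i/n)\,y_iy_i^*$. By (\ref{eqn:john}) and (\ref{eqn:lower}),
$D\leq((1-2\delta)r)^{-1}I$. Expand $D^{\otimes n}$ as a convex combination of rank-one
projections. The projections onto the rearrangements of $\mathbf y$ carry total weight
at least $(n+1)^{-s}$, because $(n_1,\ldots,n_s)$ is a most likely value of the
corresponding multinomial distribution. Since $\Pi_W$ commutes with $S_n$,
\[
((1-2\delta)r)^{-n}\dim W\geq\Tr(\Pi_WD^{\otimes n})
\geq(n+1)^{-s}\langle\Pi_W\mathbf y,\mathbf y\rangle .
\]
Together with (\ref{eqn:overlap}) this proves the lemma, provided $\delta$ was chosen
with $(1-2\delta)K_\delta^{-2}r>r'$.
\end{proof}

\begin{ad-hoc-item}
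{\bf Proof of Proposition \ref{prop:C}.}
Fix $\ee\in\{0,1\}$, and suppose $\dim\cV_\ee\geq r\geq1$. The space $\cV_\ee$ is closed
under adjoints, so it contains linearly independent selfadjoint $b_1,\ldots,b_r$. We
can write $b(z)=(f_z\otimes\id)(A^\ee)$, where $f_z$ depends linearly on $z$ and
$f_z(\Gamma\,\cdot\,\Gamma)=(-1)^\ee f_z$. Apply Lemma \ref{lem:john}, and consider the word
\[
\Omega:=a_1\cdots a_{n_1}\,w_1\,a_{n_1+1}\cdots w_{s-1}\,a_{n-n_s+1}\cdots a_n .
\]
We claim that, for $\sigma\in S_n$,
\begin{equation}\label{eqn:slice}
\ell\circ(f_{z_1}\otimes\cdots\otimes f_{z_n}\otimes\id)
\Bigl(\pi_n(\sigma\cdot\Omega)\prod_{i=1}^n\Gamma_i^{\,\ee(n-i)}\Bigr)
=\mathrm{sgn}(\sigma)^\ee\,\psi(z_{\sigma(1)},\ldots,z_{\sigma(n)}).
\end{equation}
Indeed, expand $\pi_n(\sigma\cdot\Omega)$ by (\ref{eqn:pin}). By parity, the functionals
annihilate every term except the one which uses $A^\ee$ at each letter. If $\ee=1$,
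moving all the $\Gamma_i$ to the right in this term produces one sign for each
inversion of $\sigma$, and they then cancel against the extra product. Each copy of
$\cE$ is now used by exactly one factor, and (\ref{eqn:slice}) follows.

So $W$ is a quotient of the $S_n$-module generated by $\Omega$, twisted by
$\mathrm{sgn}^\ee$. Let $k$ be the total length of the $w_i$; it does not depend on $n$.
If (\ref{eqn:growth}) holds, then $(r')^n\leq\dim\cW_{n+k}\leq C^{n+k}$ for infinitely many
$n$. As $r'<r$ was arbitrary, $r\leq C$.

Suppose now that the hook type is $(p,q)$, and that $\ee=0$ and $r=p+1$. By Lemma
\ref{lem:gaps}, the constituents $\lambda$ of $W$ have $\lambda_{p+1}\leq q$. They also have
at most $p+1$ rows. Assigning the entries of a standard tableau to rows shows that
$\dim\lambda\leq n^qp^n$ for $n>q$. The number of irreducible summands of
$(\bC^r)^{\otimes n}$, counted with multiplicity, is bounded by a polynomial in $n$. This
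contradicts Lemma \ref{lem:john} with $r'=p+1/2$. Hence $\dim\cV_0\leq p$. For $\ee=1$ the
twist transposes the diagrams, which interchanges $p$ and $q$, and so $\dim\cV_1\leq q$.
\hfill$\square$
\end{ad-hoc-item}

\section{Connection to Gaussian matrices, and proofs of the main results}

\begin{remark}\label{rem:choquet}
The distributions of tracial exchangeable sequences with a given norm bound form a
metrizable compact convex set. By Choquet's theorem, each of them is a mixture of
extremal ones, which we call its \emph{components}. A polynomial relation $f=0$ among
the $a_n$ means that $\varphi(f^*f)=0$, so it holds in almost every component. There
are only countably many independent relations. Hence almost every component inherits
the bound (\ref{eqn:growth}), or the hook type $(p,q)$. Conversely, a relation which
holds in all members of a mixture holds in the mixture.
\end{remark}

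\begin{ad-hoc-item}\label{pf:main}
{\bf Proof of Theorem \ref{thm:main}.}
Assume (b), or assume (\ref{eqn:growth}) and put $p=q=\lfloor C\rfloor$. To prove (c), we
may suppose that the sequence is extremal, by Remark \ref{rem:choquet}. Propositions
\ref{prop:A}, \ref{prop:B} and \ref{prop:C} then give $\dim\cV_0\leq p$ and
$\dim\cV_1\leq q$. For each $\ee$, choose a selfadjoint basis $(b_\alpha)$ of $\cV_\ee$ and
hermitian normal functionals $(h_\alpha)$ on $B(\cK)$ dual to it. Put
$x_\alpha:=(\id\otimes h_\alpha)(A^\ee)$. These operators are selfadjoint and have parity
$\ee$. All slices of $A^\ee-\sum x_\alpha\otimes b_\alpha$ vanish, so
$A^\ee=\sum x_\alpha\otimes b_\alpha$. Thus (\ref{eqn:pin}) is a single star model of rank
$(p|q)$ with the distribution of $\ans$.

Assume now (c), and put $r=p+q$. In a star model, a word of length $k\leq n$ in
$\widehat a_1,\ldots,\widehat a_n$ can be expanded in the monomials
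\[
x_{\alpha(1)}^{(i(1))}\cdots x_{\alpha(k)}^{(i(k))}\otimes b_{\beta(1)}\cdots b_{\beta(k)},
\qquad i(1)\leq\cdots\leq i(k)\leq n,
\]
with coefficients which depend only on the word and on $p,q$. The number of these
monomials is at most $\binom{2n}nr^{2n}$. A polynomial whose formal expansion vanishes is
a relation in every model, and hence in the mixture. So $\dim\cW_n\leq(2r)^{2n}$, which
is (a).

Finally, consider the linear map on $(\bC^{p|q})^{\otimes n}$ which sends the basis tensor
indexed by $\alpha$ to $x_{\alpha(1)}^{(1)}\cdots x_{\alpha(n)}^{(n)}$. It sends the image of
this tensor under $\sigma\in S_n$ to
$x_{\alpha(1)}^{(\sigma(1))}\cdots x_{\alpha(n)}^{(\sigma(n))}$. By Remark \ref{rem:sn}, if
$\sum c_\sigma\sigma$ is the central idempotent of a diagram with $\lambda_{p+1}>q$, then
\begin{equation}\label{eqn:hookrel}
\sum_{\sigma\in S_n}c_\sigma\,\widehat a_{\sigma(1)}\cdots\widehat a_{\sigma(n)}=0
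\end{equation}
in every star model of rank $(p|q)$. This proves (b), with the same $p,q$.
\hfill$\square$
\end{ad-hoc-item}

\begin{ad-hoc-item}
{\bf Proof of Theorem \ref{thm:clt}.}
(1) By Notation \ref{not:oneletter}, a joint moment involving $A_0$ is computed by
replacing each occurrence of $A_0$ with a variable carrying a new letter. So $\bt$
depends linearly on the distribution, and by Theorem \ref{thm:main} it suffices to treat
one star model. Write $\rho=\langle\,\cdot\,\omega,\omega\rangle$. A letter which occurs only
once in a moment of the model contributes the factor
$1\otimes\sum\rho(x_\alpha)b_\alpha$. Hence subtracting $A_0$ amounts to replacing each
$x_\alpha$ by $x_\alpha-\rho(x_\alpha)$.

After this replacement put $C_{\alpha\beta}:=\rho(x_\alpha x_\beta)$. This matrix is positive
semidefinite and block diagonal. In the moment associated with a pair-partition, bring
the two occurrences of each letter next to each other. The resulting sign is
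$(-1)^{\mathrm{cr}(\pi,\alpha)}$, and we obtain (\ref{eqn:gauss}).

(2) Every Gaussian function of rank $(p|q)$ comes from a star model of that rank, which
need not be tracial. Indeed, take $\cE=\bC\omega\oplus\bC^{p|q}$ and vectors
$\zeta_\alpha\in\bC^{p|q}$ of the appropriate parities with
$\langle\zeta_\beta,\zeta_\alpha\rangle=C_{\alpha\beta}$, and put
$x_\alpha=\zeta_\alpha\omega^*+\omega\zeta_\alpha^*$.

For a centered sequence, the number
$\|\sum c_\sigma a_{\sigma(1)}\cdots a_{\sigma(n)}\|_2^2$ is a fixed linear combination of
values of $\bt$. For the coefficients in (\ref{eqn:hookrel}), this combination vanishes on
every Gaussian function of rank $(p|q)$, and hence on $\bt$. So $\ans$ has hook type
$(p,q)$, and Theorem \ref{thm:main} applies. The last assertion follows from (1), (2) and
Theorem \ref{thm:main}.
\hfill$\square$
\end{ad-hoc-item}

\begin{ad-hoc-item}
{\bf Proof of Corollary \ref{cor:gue}.}
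For the sequences of matrices in the statement, $\bt$ only depends on the covariance of
the entries, so it equals $\bt_{d,\theta}$.

Conversely, let $\ans$ be centered with $\bt=\bt_{d,\theta}$. By Theorems \ref{thm:clt}(2)
and \ref{thm:main} it has hook type $(d^2,0)$. For a polynomial $y$ which does not involve
the letter $n$, put
\[
\Theta(y):=E_{\bZ\setminus\{n\}}(a_nya_n)+\theta y .
\]
Let $y,y',y_1,\ldots,y_{2d}$ be multilinear words on disjoint sets of letters. We claim that
\begin{equation}\label{eqn:relations}
\begin{gathered}
\Theta(1)-1=0,\qquad\Theta(yy'-y'y)=0,\qquad[\Theta(y),y']=0,\\
\sum_{\sigma\in S_{2d}}\mathrm{sgn}(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(2d)}=0 .
\end{gathered}
\end{equation}
Indeed, the squared $2$-norm of each left-hand side is a fixed linear combination of $1$
and of values of $\bt$; one uses different letters $n$ in the element and in its adjoint.
These combinations vanish for the Gaussian matrices. There $\Theta(y)=\tr_d(y)1$ by
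(\ref{eqn:cov}), and the last relation is the Amitsur--Levitzki identity \cite{AmLe1950}.

Almost every component has hook type $(d^2,0)$ and satisfies (\ref{eqn:relations}). It is
also centered, since $\|A_0\|_2^2=\varphi(a_1a_2)$. Fix such a component, with the model
$A=\sum x_\alpha\otimes b_\alpha$ constructed in \ref{pf:main}. Put
$\rho=\langle\,\cdot\,\omega,\omega\rangle$. Let $\cR_0$ be the unital $C^*$-algebra generated by
the $b_\alpha$, and define
\[
\Theta'(b):=\sum_{\alpha,\beta}\rho(x_\alpha x_\beta)\,b_\alpha bb_\beta+\theta b,
\qquad b\in\cR_0 .
\]
By Proposition \ref{prop:B}(1), $\sum\rho(x_\alpha)b_\alpha=0$, and
$\pi_{n-1}(\Theta(y))=(\id\otimes\Theta')(\pi_{n-1}(y))$ for polynomials $y$ in
$a_1,\ldots,a_{n-1}$.

Products of the $b_\alpha$ are slices of multilinear words. Slicing (\ref{eqn:relations}), we
see that $\cR_0$ satisfies the standard identity of degree $2d$, and that $\Theta'$ is unital
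and tracial. Taking $y'=a_j$ with $j\in J$, we see that the values of $\Theta'$ commute with
$N_J$. By Proposition \ref{prop:B}(2), $N_J'\cap\cR=\bC$, so these values are scalars.

Because of the standard identity, every irreducible representation $\chi$ of $\cR_0$ has
some dimension $k\leq d$. The formula for $\Theta'$ shows that it vanishes on $\ker\chi$, so
$\Theta'=\tr_k\circ\chi$. Hence all irreducible representations have the same kernel, and
$\cR_0\cong M_k(\bC)$ with $\Theta'=\tr_k$. Thus $A$ is a selfadjoint $k\times k$ matrix with
centered entries in $B(\cE)$. The equality $\Theta'=\tr_k$ is precisely (\ref{eqn:cov}) with
$k$ in place of $d$ and the same $\theta$.

For a polynomial $y$ in $a_1,\ldots,a_{n-1}$, traciality and $\Theta(1)=1$ give
$\varphi(y)=\varphi(\Theta(y))$. In the model, the right-hand side is
$(\rho^{\otimes(n-1)}\otimes\tr_k)(\pi_{n-1}(y))$. So the component has the asserted form,
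with size $k$. A direct computation from its covariance gives
\[
\varphi(a_1a_2a_1a_2)=k^{-2}-2\theta+\theta^2 .
\]
The average of this quantity over the components must be $d^{-2}-2\theta+\theta^2$. Since
$k\leq d$, we conclude that $k=d$ for almost every component.
\hfill$\square$
\end{ad-hoc-item}

\end{document}
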